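\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\sO}{\mathcal O}
\newcommand{\sC}{\mathcal C}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Diff}{\mathcal D\mathit{iff}}
\newcommand{\sEnd}{\mathcal E\mathit{nd}}
\newcommand{\sHom}{\mathcal H\mathit{om}}
\newcommand{\str}{\mathsf{str}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GM}{GM}

\begin{document}

\title[The homotopy sequence of stratified fundamental groups]{A short proof of the homotopy exact sequence for stratified fundamental group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F35, 14F10, 14L15}
\keywords{Stratified bundle, Gau\ss-Manin stratification, homotopy sequence}

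\begin{abstract}
We give a short proof that the homotopy sequence of stratified fundamental group schemes is exact for a smooth proper morphism with geometrically connected fibers, in any characteristic. Ph\`ung H\^o Hai's theorem on the commutative and solvable quotients follows formally, as do base change and the K\"unneth formula.

\medskip
\noindent{\sc R\'esum\'e}: Nous donnons une preuve courte, en toute caract\'eristique, de l'exactitude de la suite d'homotopie stratifi\'ee d'un morphisme propre et lisse \`a fibres g\'eom\'etriquement connexes.
\end{abstract}

\maketitle

\section*{Introduction}

A stratified bundle on a smooth scheme over a field $k$ is a coherent sheaf on which all differential operators act. In characteristic $0$ this is a bundle with a flat connection. In every characteristic, the stratified bundles on a connected scheme $X$ with a rational point $x$ are the representations of an affine group scheme $\pi(X,x)$. A smooth proper map $f:X\to S$ with geometrically connected fibers then gives a sequence
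\begin{equation}\label{hes}
\pi(X_s,x)\longrightarrow\pi(X,x)\longrightarrow\pi(S,s)\longrightarrow 1,\qquad s=f(x).
\end{equation}

For $k$ algebraically closed of characteristic $p>0$, Hai \cite[\S3]{Hai} proved that the commutative and the solvable quotients of these groups form exact sequences, and left the exactness of \eqref{hes} open. He first proves base change for the $0$-th Gau\ss-Manin stratification, using Frobenius descent, semicontinuity and formal functions. He then applies the \'etale homotopy sequence and the structure theory of solvable groups. Zhang \cite{Zhang} proved that \eqref{hes} is exact in characteristic $0$, passing from the generic fiber to a closed one by a transcendental argument. Dos Santos \cite{dS} proved it for projective $f$ over any algebraically closed field. His proof develops a theory of infinitesimal equivalence relations and of direct images of stratified \emph{schemes}; see \cite{LP} for an account of the method.

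In this note we prove that \eqref{hes} is exact for proper $f$ over any field (Theorem \ref{main}), and deduce Hai's theorem (Theorem \ref{quot}). We do not know of an earlier proof for non-projective $f$ in characteristic $p$, but our main purpose is simplicity. The argument uses only modules, and none of the intermediate results just listed. By Chevalley's theorem it is enough to study a rank one quotient of the restriction to $X_s$ of a stratified bundle $E$. Taylor's formula and Grothendieck's existence theorem lift this quotient over $\widehat\sO_{S,s}$. The key observation is that, after dividing $E$ by a subobject, \emph{$E$ injects into the lifted line bundle}. This makes $E$ semisimple on the generic fiber, and a projector finishes the proof. Base change becomes a corollary. The price is that we use the existence theorem where \cite{Hai} uses only the theorem on formal functions.

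Several ingredients are borrowed. Testing exactness on stable lines is dos Santos' idea \cite[Lemma~4.3]{dS}. The Gau\ss-Manin stratification is from \cite{Hai}. The formal lifting is due to Gieseker \cite[1.5]{Gieseker} and is also used in \cite{Hai}; the proof by Taylor series follows Katz \cite[Prop.~8.9]{Katz}, cf.\ \cite[\S5]{DH}. The closest precedent for the argument on the generic fiber is the characteristic $0$ theorem of Esnault and Hai \cite[Thm~5.10]{EH}, which to our knowledge goes back to Deligne. The projector is used as in the usual proof of Jacobson's density theorem. We reprove everything we need from these sources.

\section{Stratified bundles}

Let $k$ be any field. For $Y$ smooth over $k$, let $\str(Y/k)$ be the category of $\sO_Y$-coherent modules over the sheaf $\Diff(Y/k)$ of differential operators. Representations are finite dimensional. We use four classical results.

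\begin{itemize}
\item[(A)] Over any field, the objects of $\str(Y/k)$ are locally free \cite[Note~2.17]{BO}.

\item[(B)] If $Y$ is connected and $y\in Y(k)$, then $E\mapsto E|_y$ is a tensor equivalence from $\str(Y/k)$ to the representations of an affine group scheme $\pi(Y,y)$. A homomorphism of affine group schemes is faithfully flat if and only if the induced functor on representations is fully faithful with essential image closed under subobjects \cite[2.11, 2.21]{DM}.

\item[(C)] (Chevalley) A closed subgroup scheme of an affine group scheme of finite type over $k$ is the stabilizer of a line in some representation \cite[16.1]{Wat}. Dually, it is the stabilizer of a hyperplane.

\item[(D)] (Grothendieck) Proper direct images preserve coherence. For a scheme proper over a complete noetherian local ring, completion along the closed fiber is an equivalence between coherent sheaves on the scheme and on its formal completion \cite[3.2.1, 5.1.4]{EGA3}.
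\end{itemize}

\begin{lem}\label{simple}
Let $R$ be a smooth integral algebra over a field $K$, and let $M\ne0$ be a $\Diff(R/K)$-module which is finite over $R$. Then $M$ has a simple submodule. If $M$ has rank one, it is simple.
\end{lem}

\begin{proof}
All subquotients of $M$ are projective over $R$ by (A). So a strict inclusion of submodules increases the rank.
\end{proof}

\noindent{\bf Notation.} From now on $f:X\to S$ is a smooth proper map of smooth connected $k$-schemes with $f_*\sO_X=\sO_S$, that is, with geometrically connected fibers. We fix $x\in X(k)$ and put $s=f(x)$ and $K=k(S)$. The restriction of $E\in\str(X/k)$ to the fiber $X_s$ is denoted by $E_s$.

A \emph{chart} consists of nonempty affine opens $U=\Spec B\subset X$ and $\Spec A\subset S$ with $f(U)\subset\Spec A$, together with \'etale coordinates $t=(t_i)$ for $A/k$ and $y=(y_j)$ for $B/A$. The divided derivatives $\partial_t^{[\alpha]}$ and $\partial_y^{[\beta]}$ commute and satisfy the Leibniz rule
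\[
\partial^{[\alpha]}(be)=\sum_{\gamma\le\alpha}\partial^{[\gamma]}(b)\,\partial^{[\alpha-\gamma]}(e).
\]
The products $\partial_t^{[\alpha]}\partial_y^{[\beta]}$ form a $B$-basis of $\Diff(B/k)$, and the $\partial_y^{[\beta]}$ form one of $\Diff(B/A)$ \cite[16.11.2]{EGA4}. A subscript denotes extension of scalars from $A$. For example, $E(U)_K=E(U)\otimes_AK$ is a module over
\[
\Delta:=\Diff(B_K/K).
\]

In the next lemma, and in Theorem \ref{main}, we use a chart in which $x\in U$ and the $t_i$ generate the ideal $\fm\subset A$ of $s$. We write $A'=k[[t]]$ for the $\fm$-adic completion of $A$, and $K'$ for its fraction field.

By properness, every point of $X_{A'}=X\times_S\Spec A'$ specializes to a point of $X_s$. Hence $X_{A'}$ is connected. It is also regular, so $B_{A'}$ and $B_{K'}$ are domains.

\begin{lem}\label{lift}
Let $E\in\str(X/k)$, let $M=E(U)$, and let $W\subset E_s$ be a subobject in $\str(X_s/k)$. There is a $B_{A'}$-submodule $P\subset M_{A'}$ such that:
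\begin{enumerate}
\item[(i)] $M_{A'}/P$ is projective, and $P$ has image $W(U_s)$ in $M/\fm M$;
\item[(ii)] $P$ is stable under the operators $\partial_y^{[\beta]}$;
\item[(iii)] $P\cap M=E_0(U)$ for a subobject $E_0\subset E$ in $\str(X/k)$ with $E_0|_x\subset W|_x$.
\end{enumerate}
\end{lem}

\begin{proof}
Differential operators are $\fm$-adically continuous, so they act on the completion $\widehat E$ of $E$ along $X_s$. Write $e\mapsto\overline e$ for the reduction $\widehat E\to E_s$, and consider the $\Diff(X/k)$-stable subsheaf
\[
\widehat W=\{e\in\widehat E:\ \overline{De}\in W\text{ for every local section }D\text{ of }\Diff(X/k)\}.
\]
We compute it in any chart with the given $A$ and $t$, by means of the Taylor map
\[
\theta:\widehat E(U_s)\longrightarrow E_s(U_s)[[t]],\qquad
e\longmapsto\sum_\alpha\overline{\partial_t^{[\alpha]}e}\;t^\alpha .
\]
By the Leibniz rule, $\theta$ is a homomorphism of $k[t]$-algebras when $E=\sO_X$, and in general it is semilinear over this homomorphism. Both sides are $t$-adically complete and separated. As $E$ is flat over $S$, both have associated graded module $E_s(U_s)[t]$, on which $\theta$ induces the identity. So $\theta$ is bijective.

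The $\partial_y^{[\beta]}$ commute with reduction and preserve $W$. Hence it is enough to take $D=\partial_t^{[\alpha]}$ in the definition of $\widehat W$. Thus, as sheaves on $U_s$, the map $\theta$ identifies $\widehat W\subset\widehat E$ with $W[[t]]\subset E_s[[t]]$. Since $E_s/W$ is locally free, $\widehat W$ is locally a direct summand of the coherent formal sheaf $\widehat E$, and its reduction is $W$.

By (D), $\widehat W$ is the completion of a coherent subsheaf $W'\subset E_{A'}$. The quotient $E_{A'}/W'$ is locally free at the points of $X_s$, hence everywhere. So $P:=W'(U_{A'})$ satisfies (i).

By Krull's intersection theorem, the finite projective modules $M_{A'}$ and $M_{A'}/P$ over the noetherian domain $B_{A'}$ inject into their $\fm$-adic completions. Therefore
\[
P=M_{A'}\cap\widehat W(U_s)\quad\text{inside }\widehat E(U_s).
\]
This gives (ii), because the $\partial_y^{[\beta]}$ are $A'$-linear. It also shows that $P\cap M=M\cap\widehat W(U_s)$ is stable under $\Diff(B/k)$, and so defines a subobject of $E|_U$. The local sections of $E$ whose restrictions to $U$ lie in this subobject form a coherent $\Diff(X/k)$-submodule $E_0\subset E$, which satisfies (iii).
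\end{proof}

\section{The Gau\ss-Manin bundle}

Call a section of $E\in\str(X/k)$ \emph{relatively horizontal} if it is killed by all $D\in\Diff(X/S)$ with $D(1)=0$. In a chart, this means that it is killed by all $\partial_y^{[\beta]}$ with $\beta\ne0$. Let $E^{\nabla}$ be the sheaf of these sections, and put $\GM(E)=f_*(E^\nabla)$.

\begin{prop}\label{gm}
Let $E\in\str(X/k)$ and $F\in\str(S/k)$.
\begin{enumerate}
\item[(i)] $\GM(E)$ is a stratified bundle on $S$, functorially in $E$. The natural maps $\varepsilon:f^*\GM(E)\to E$ and $F\to\GM(f^*F)$ respect the stratifications, and the second is bijective. Thus $f^*$ is fully faithful, with right adjoint $\GM$.
\item[(ii)] In any chart, every relatively horizontal element of $E(U)_K$ comes from the generic stalk of $\GM(E)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The sheaf $\GM(E)$ is an $\sO_S$-submodule of the coherent sheaf $f_*E$. As $E$ is torsion free, a section $e$ of $f_*E$ over $\Spec A$ is relatively horizontal if and only if $e/a^n$ is so over $\Spec A[1/a]$, for $0\neq a\in A$. Hence $\GM(E)$ is quasi-coherent, and so coherent.

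An operator $\sum a_\alpha\partial_t^{[\alpha]}$ on $A$ extends to $B$ by the same formula. This extension commutes with the $\partial_y^{[\beta]}$, so it preserves $E^\nabla$. Every other extension has the same effect on $E^\nabla$. Indeed, if $\sum b_{\alpha\beta}\partial_t^{[\alpha]}\partial_y^{[\beta]}$ vanishes on $A$, then evaluating it on the monomials in $t$, in order of degree, gives $b_{\alpha0}=0$ for all $\alpha$. These local actions therefore glue and respect composition, and they make $\GM(E)$ a $\Diff(S/k)$-module.

The stratification of $f^*F$ is determined by the rule that, for $e\in F$, the section $1\otimes e$ is relatively horizontal and $\partial_t^{[\alpha]}(1\otimes e)=1\otimes\partial_t^{[\alpha]}e$. So both maps respect the stratifications. The second is bijective because $f_*f^*F=F$.

(ii) View such an element $m$ as a rational section of $E_K$ on the generic fiber $X_K$. The subsheaf $E_K+\sO_{X_K}m$ of the sheaf of rational sections is coherent and stable under $\Diff(X_K/K)$. Its quotient by $E_K$ is torsion, hence zero by (A). So $m$ lies in $H^0(X_K,E_K)$, the generic stalk of $f_*E$. A section of $f_*E$ representing $m$ is relatively horizontal at the generic point of $X$, and hence wherever it is defined.
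\end{proof}

\section{Exactness of the homotopy sequence}

Put $G=\pi(X,x)$. Let $H\subset G$ be the image of $\pi(X_s,x)$, and let $N\subset G$ be the kernel of $G\to\pi(S,s)$. A bundle pulled back from $S$ is trivial on $X_s$, so $H\subset N$.

\begin{prop}\label{surj}
The homomorphism $G\to\pi(S,s)$ is faithfully flat.
\end{prop}

\begin{proof}
By (B) and Proposition \ref{gm}(i), we must show that a subobject $E\subset f^*F$ comes from $S$. In a chart, $(f^*F)(U)_K$ is a direct sum of copies of the simple $\Delta$-module $B_K$. So is its submodule $E(U)_K$, which is therefore generated by relatively horizontal elements. By Proposition \ref{gm}(ii), the cokernel of $\varepsilon:f^*\GM(E)\to E$ is torsion, hence zero by (A). Thus $E$ is the pull-back of $\GM(E)\subset\GM(f^*F)=F$.
\end{proof}

\begin{lem}[cf.\ {\cite[Lemma~4.3]{dS}}]\label{crit}
If every $H$-stable hyperplane in every representation of $G$ is $N$-stable, then $H=N$.
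\end{lem}

\begin{proof}
Let $G'$ be a quotient of $G$ of finite type. By (C), the image of $H$ in $G'$ is the stabilizer of a hyperplane, so it contains the image of $N$. The ideals of $H$ and $N$ thus have the same intersection with $\sO(G')$. These subalgebras exhaust $\sO(G)$.
\end{proof}

\begin{thm}\label{main}
Let $f:X\to S$ be a smooth proper map of smooth connected schemes over a field $k$, with $f_*\sO_X=\sO_S$, and let $x\in X(k)$. Then the sequence \eqref{hes} is exact.
\end{thm}

\begin{proof}
Let $E\in\str(X/k)$ and $V=E|_x$. An $H$-stable hyperplane of $V$ has the form $W|_x$, where $W\subset E_s$ is a subobject of corank one. We must show that it is $N$-stable. Dividing $V$ by the largest $G$-subrepresentation contained in $W|_x$, we may assume that this subrepresentation is zero.

Take $M=E(U)$ and $P$ as in Lemma \ref{lift}, and put $Q=P\otimes_{A'}K'\subset M_{K'}$. Parts (i) and (iii) of that lemma give
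\begin{equation}\label{cap}
Q\cap M_{A'}=P,\qquad Q\cap M=P\cap M=0.
\end{equation}

\emph{Step 1: the $\Delta$-module $M_K$ is semisimple.}
By Lemma \ref{lift}(ii), $L=M_{K'}/Q$ is a module over $\Delta\otimes_KK'=\Diff(B_{K'}/K')$. It has rank one over $B_{K'}$, so it is simple by Lemma \ref{simple}. By \eqref{cap}, the $\Delta$-linear map $M_K\to L$ is injective. Choose a simple $\Delta$-submodule $T\subset M_K\subset L$. Then
\[
L=\sum_{c\in K'}cT,
\]
because the right side is a nonzero $\Delta\otimes_KK'$-submodule. Each nonzero $cT$ is isomorphic to $T$ over $\Delta$. So $L$ is a semisimple $\Delta$-module, and so is its submodule $M_K$.

\smallskip
Now let $\sC\subset\sEnd(E)$ be the image of $\varepsilon:f^*\GM(\sEnd(E))\to\sEnd(E)$. The $\Delta$-linear endomorphisms of $M_K$ are the relatively horizontal elements of $\sEnd(E)(U)_K$. By Proposition \ref{gm}(ii),
\begin{equation}\label{end}
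\End_\Delta(M_K)\subset\sC(U)_K .
\end{equation}

\emph{Step 2: if $z\in\End_B(M)$ commutes with $\sC(U)$, then $z|_x$ preserves $W|_x$.}
A basis of $K'$ over $K$ identifies the $\Delta$-module $M_{K'}$ with a possibly infinite direct sum of copies of $M_K$, on which $z$ acts diagonally. This sum is semisimple by Step 1, so $Q$ is the image of a $\Delta$-linear projector. The matrix entries of the projector lie in $\End_\Delta(M_K)$, so they commute with $z$ by \eqref{end}. Hence $z$ commutes with the projector and preserves $Q$. By \eqref{cap} it preserves $P$, whose image in $V$ is $W|_x$.

\smallskip
\emph{Step 3: $N$ preserves $W|_x$.}
Let $\sZ$ be the kernel of the morphism
\[
\sEnd(E)\longrightarrow\sHom(\sC,\sEnd(E)),\qquad z\longmapsto(c\mapsto zc-cz),
\]
in $\str(X/k)$. As the fiber functor is exact, $\sZ|_x$ is the centralizer of $\sC|_x$ in $\End_k(V)$. Every element of $\sZ|_x$ lifts to $\sZ(U)$, so it preserves $W|_x$ by Step 2.

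On the other hand, $\sC$ is a quotient of a pull-back from $S$. So the action of $N$ on $\sC|_x$, which is by conjugation, is trivial. This says that for every $k$-algebra $R$, the group $N(R)$ acts on $V\otimes_kR$ through elements of $\sZ|_x\otimes_kR$. Hence $W|_x$ is $N$-stable.

Lemma \ref{crit} gives $H=N$, and Proposition \ref{surj} completes the proof.
\end{proof}

We now recover the results of \cite{Hai}. Let $\mathcal P$ be a class of affine group schemes of finite type which is closed under closed subgroups, quotients and finite products. An affine group scheme is \emph{pro-$\mathcal P$} if all its quotients of finite type lie in $\mathcal P$. Every affine group scheme $\Gamma$ has a largest pro-$\mathcal P$ quotient $\Gamma_{\mathcal P}$, the limit of its quotients in $\mathcal P$. Every homomorphism from $\Gamma$ to a pro-$\mathcal P$ group factors uniquely through $\Gamma_{\mathcal P}$.

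The commutative groups, the solvable groups and the trigonalizable groups are three such classes. In \cite{Hai} the solvable quotient is described as the Tannaka dual of the iterated extensions of rank one objects, which is the quotient for the third class. The next theorem covers both meanings of the term.

\begin{thm}\label{quot}
Under the hypotheses of Theorem \ref{main}, the sequence
\[
\pi(X_s,x)_{\mathcal P}\longrightarrow\pi(X,x)_{\mathcal P}\longrightarrow\pi(S,s)_{\mathcal P}\longrightarrow1
\]
is exact. In particular, the commutative and the solvable homotopy sequences are exact.
\end{thm}

\begin{proof}
The image $\overline H$ of the first map is the image of $H$ under the quotient map $G\to G_{\mathcal P}$. It is normal because $H=N$ is normal. The group $G_{\mathcal P}/\overline H$ is pro-$\mathcal P$, and for every pro-$\mathcal P$ group $\Gamma$ we have
\[
\Hom(G_{\mathcal P}/\overline H,\Gamma)=\Hom(G/H,\Gamma)=\Hom(\pi(S,s),\Gamma).
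\]
Hence $G_{\mathcal P}/\overline H=\pi(S,s)_{\mathcal P}$.
\end{proof}

\begin{cor}[Base change]
Let $k$ be algebraically closed, let $E\in\str(X/k)$, and let $g:S'\to S$ be a morphism from a smooth connected $k$-scheme. Let $E'$ be the pull-back of $E$ to $X\times_SS'$. Then the natural map $g^*\GM(E)\to\GM(E')$ is an isomorphism.
\end{cor}

\begin{proof}
As $\GM$ is right adjoint to $f^*$ and $\pi(S,s)=G/N$, the map $\varepsilon$ identifies $\GM(E)|_s$ with $(E|_x)^N=(E|_x)^H$. Evaluation at $x$ identifies the latter with the space of horizontal sections of $E_s$. This holds for every $s\in S(k)$, and likewise for $E'$ over $S'$. So our map of vector bundles is bijective at every closed point.
\end{proof}

\begin{cor}[K\"unneth formula]
Let $Y$ and $S$ be smooth connected $k$-schemes with rational points $y$ and $s$, and let $Y$ be proper. Then the projections induce an isomorphism
\[
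\pi(Y\times_kS,(y,s))\cong\pi(Y,y)\times\pi(S,s).
\]
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to $Y\times_kS\to S$. The projection to $Y$ gives a retraction of the first map in \eqref{hes}, and so maps $N=H$ isomorphically onto $\pi(Y,y)$. Together with $G/N=\pi(S,s)$, this gives the claim.
\end{proof}

\end{document}
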